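\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{emp}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[Discriminant groups via stable branches]
{Discriminant groups of wild quotient singularities via stable branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorenzini and Schr\"oer showed that every power of an odd prime $p$ is the order of the discriminant group of some wild $\ZZ/p\ZZ$-quotient surface singularity. We give a short proof in which neither a resolution nor a ring of invariants is computed. It also shows that the action can be taken to be ramified precisely at the origin, as they conjectured, and that every power of $2$ occurs in characteristic $2$ if ramification in codimension $1$ is allowed.
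\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Let $\sigma$ be a $k$-automorphism of order $p$ of $A:=k[[u,v]]$, and put $G:=\langle\sigma\rangle$. If the normal ring $A^G$ is not regular, it is called a \emph{wild $\ZZ/p\ZZ$-quotient singularity}. The exceptional curves $E_1,\dots,E_r$ of a resolution $X\to\Spec A^G$ have a negative-definite intersection matrix $N:=((E_i\cdot E_j))$, whose cokernel
$$
\Phi_N:=\ZZ^r/N\ZZ^r
$$
depends only on $A^G$. This is the \emph{discriminant group}, and its order is $|\det N|$. The action is \emph{ramified precisely at the origin} if its fixed scheme is supported at the closed point, and \emph{ramified in codimension $1$} if the fixed scheme contains a curve.

By \cite[Theorem 2.6]{L13} the order of $\Phi_N$ is a power $p^s$, and one asks which $s$ occur. Quotients of products of curves give the exponents $s\geq 2$ with $s\not\equiv 1 \bmod p$, by work of Lorenzini \cite{L18} and Mitsui \cite{Mit}. The main theorem of Lorenzini and Schr\"oer \cite[Introduction and Theorem 5.5]{LS} completes the list for odd $p$. In detail, it provides an action ramified precisely at the origin when $s\not\equiv 1\bmod p$, or when $p$ is odd and $s=1$. It provides an action ramified in codimension $1$ when $p$ is odd and $s=0$ or $s\equiv 1\bmod p$, and also when $(p,s)=(2,1)$. All these cases are contained in the following statement.

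\medskip
\noindent{\bf Theorem (see \ref{main}).}
{\it Let $s\geq 0$. The group $(\ZZ/p\ZZ)^s$ is the discriminant group of a wild $\ZZ/p\ZZ$-quotient singularity whose action is ramified in codimension $1$. If $p$ is odd or $s$ is even, it is also the discriminant group of one whose action is ramified precisely at the origin.}
\medskip

The second assertion proves Conjecture 0.1 of \cite{LS}. For $p=2$ and odd $s\geq 3$, the first assertion is supported there by conjectural examples \cite[8.4]{LS}. We know of no other proof of the theorem of \cite{LS}, nor of the conjecture; for recent work on the matrices $N$, see \cite{L25}.

The proof in \cite{LS} determines the whole matrix $N$. It resolves a class of weighted homogeneous hypersurfaces by toric methods, and recognizes some of them as quotients by finite determinacy. The exponents $0$ and $1$ require separate resolutions, and the results on products of curves are quoted. Here we work on $\Spec A$ and use only the leading term of $\sigma$. Give $u$ and $v$ positive weights, and write $\ini(f)$ for the part of lowest weight of $f\in A$.

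\medskip
\noindent{\bf Theorem (see \ref{formula}).}
{\it Let $z\in A^G$, and suppose that $F:=\ini(z)$ is a product of $s+1$ distinct irreducible factors. Suppose that $\sigma(u)=u+\mu a$ and $\sigma(v)=v+\mu b$, where $\ini(a)=\partial F/\partial v$, $\ini(b)=-\partial F/\partial u$, and $\ini(\mu)$ is a power of $u$. Under the conditions {\rm \ref{formula}\,(i)} on the degrees and factors, $\Phi_N\cong(\ZZ/p\ZZ)^s$.}
\medskip

The reason is as follows. A class in $\Phi_N$ is detected by its intersection numbers modulo $p$ with the $\sigma$-stable curves on $\Spec A$. On such a curve, the order of a function $h$ is divisible by $p$ as soon as $\sigma(h)/h$ is sufficiently close to $1$. If $h$ defines a stable divisor, this can be arranged by multiplying $h$ by factors of $z$. So these factors generate $\Phi_N$, and it remains to compute their intersection numbers. The method does not give the dual graphs found in \cite{LS}, and we do not decide whether odd $s$ can occur for $p=2$ with ramification precisely at the origin.

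The actions we use are not new. They are the moderately ramified actions of \cite{LS20}, which extend Artin's involutions \cite{Art75}, and variants that appear in \cite[0.2 and Section 8]{LS}. The actions that settle the conjecture were proposed for this purpose in \cite[0.3]{LS}. Our use of $\sigma(h)/h$ is modeled on Samuel's computation of class groups by logarithmic derivatives \cite{Sam}; see also \cite{Lang} for graded purely inseparable covers, and \cite[Remark 5.7]{LS} for the numerical agreement with $|\Phi_N|$.

Section \ref{branches} gives the criterion for a class in $\Phi_N$ to vanish. Section \ref{forms} deduces the second theorem above, and Section \ref{actions} applies it to explicit actions. Beyond textbook algebra, the proofs use only the existence of a resolution \cite{Lip78} and the basic intersection theory on it \cite[\S\S 13--14]{Lip69}.

\section{Stable branches}\label{branches}

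In this section $\sigma$ is any $k$-automorphism of order $p$ of $A$. The ring $B:=A^G$ is a complete normal noetherian local domain of dimension two, and $\pi:\Spec A\to\Spec B$ is finite of degree $p$. We write $\Nm(h):=\prod_{i=0}^{p-1}\sigma^i(h)$.

A \emph{branch} is a prime divisor on $\Spec A$ or $\Spec B$. The normalization of a branch $\gamma$ is $\Spec k[[t]]$, and $\nu_\gamma(f)$ denotes the $t$-adic order of the restriction of a function $f$ to $\gamma$. A branch $\gamma$ on $\Spec A$ is called \emph{fixed} if it lies in the fixed scheme; there are finitely many of these. It is called \emph{stable} if $\sigma(\gamma)=\gamma$ and $\gamma$ is \emph{not} fixed.

\begin{emp}\label{updown}
Let $\gamma$ be a branch on $\Spec A$ that is not fixed, with image $C$. Its inertia group is trivial, so $\pi$ is \'etale at its generic point, and $\pi^*C$ is the sum of the distinct conjugates of $\gamma$. The map $\gamma\to C$ has degree $p$ if $\gamma$ is stable, and degree $1$ otherwise. As $k$ is algebraically closed, on functions from $\Spec B$ we have $\nu_\gamma=p\,\nu_C$ in the first case and $\nu_\gamma=\nu_C$ in the second.
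\end{emp}

\begin{emp}\label{classes}
Fix a resolution $X\to\Spec B$ with exceptional curves $E_1,\dots,E_r$. For a Weil divisor $C$ on $\Spec B$, with strict transform $\tilde C$, let $[C]\in\Phi_N$ be the class of the vector $((\tilde C\cdot E_i))_i$. This is additive in $C$. It vanishes if $C$ is principal, because principal divisors on $X$ have degree zero on every $E_i$.

For each $i$ there are infinitely many branches $C$ with $(\tilde C\cdot E_i)=1$ and $(\tilde C\cdot E_j)=0$ for $j\neq i$. Indeed, take a regular curve germ transversal to $E_i$ at a general point. Its closure in $X$ is integral and finite over the complete ring $B$, hence local, so it meets the exceptional divisor nowhere else. In particular, $\Phi_N$ is generated by the classes of branches that are not images of fixed branches.
\end{emp}

The next proposition expresses on $\Spec A$ the non-degeneracy of the pairing induced on $\Phi_N$ by Mumford's rational intersection numbers \cite{Mum}. Its first assertion is \cite[Theorem 2.6]{L13}.

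\begin{proposition}\label{criterion}
The group $\Phi_N$ is killed by $p$. Let $C$ be a Weil divisor on $\Spec B$, and choose $h\in\Frac(A)$ with $\dv(h)=\pi^*C$. Then $[C]=0$ if and only if $p$ divides $\nu_\gamma(h)$ for every stable branch $\gamma$ not in the support of $\dv(h)$.
\end{proposition}

\begin{proof}
The divisor $\pi^*C$ is $G$-invariant, so $f:=\Nm(h)$ equals $h^p$ times a unit of $A$. Hence $f$ has divisor $pC$ on $\Spec B$, and a divisor of the form $p\tilde C+\sum\lambda_iE_i$ on $X$. Intersecting with the $E_i$ gives
$$
p\cdot((\tilde C\cdot E_i))_i=-N\lambda,\qquad\text{where }\lambda:=(\lambda_i)_i\in\ZZ^r.
$$
Thus $p[C]=0$. Since $N$ is injective, $[C]=0$ if and only if $\lambda\in p\ZZ^r$.

Let $C'$ be a branch on $\Spec B$ that is neither in the support of $C$ nor the image of a fixed branch. Then
$$
\nu_{C'}(f)=p(\tilde C\cdot\tilde C')+\sum\lambda_i(E_i\cdot\tilde C').
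$$
By \ref{classes}, we have $\lambda\in p\ZZ^r$ if and only if $p$ divides $\nu_{C'}(f)$ for all such $C'$. If $\gamma$ is a branch above $C'$, then $\nu_\gamma(f)=p\,\nu_\gamma(h)$. So by \ref{updown} the number $\nu_{C'}(f)$ equals $\nu_\gamma(h)$ when $\gamma$ is stable, and is divisible by $p$ when it is not.
\end{proof}

Divisibility by $p$ will be tested with a classical fact from ramification theory (compare \cite[Chapter IV]{Ser}).

\begin{lemma}\label{break}
Let $\gamma$ be a stable branch, and let $f,h\in A$ be non-zero on $\gamma$. If
$$
\nu_\gamma(\sigma(h)-h)-\nu_\gamma(h)>\nu_\gamma(\sigma(f)-f)-\nu_\gamma(f),
$$
then $p$ divides $\nu_\gamma(h)$.
\end{lemma}

\begin{proof}
On the normalization $k[[t]]$ of $\gamma$, the automorphism $\sigma$ has order $p$. So $\sigma(t)=t(1+ct^\rho+\cdots)$ with $c\in k^\times$ and $\rho\geq 1$, and $\sigma(\epsilon)/\epsilon\equiv 1 \bmod t^{\rho+1}$ for every unit $\epsilon$. For $\varphi=t^n\epsilon$ we get
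$$
\sigma(\varphi)/\varphi-1\equiv nct^\rho \mod t^{\rho+1}.
$$
The right side of the assumed inequality is therefore at least $\rho$, and the left side would equal $\rho$ if $\nu_\gamma(h)$ were prime to $p$.
\end{proof}

\section{Weighted initial forms}\label{forms}

We now give $u$ and $v$ coprime weights $\alpha,\beta\geq 1$, and read off $\Phi_N$ from the leading term of $\sigma$. A \emph{form} is a weighted homogeneous polynomial. For $f\in A$ non-zero, $\ini(f)$ is its non-zero homogeneous component of lowest degree, and $\wt(f)$ is that degree; we put $\wt(0):=\infty$. Subscripts $u$ and $v$ denote partial derivatives.

Up to scalars, the irreducible forms are $u$, $v$, and $v^\alpha-\zeta u^\beta$ with $\zeta\in k^\times$. Away from the origin of $k^2$, the curves they define are smooth and pairwise disjoint.

\begin{emp}\label{slope}
Let $\gamma$ be a branch on $\Spec A$. Its \emph{slope} is the positive rational number
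$$
\kappa:=\min\bigl(\nu_\gamma(u)/\alpha,\ \nu_\gamma(v)/\beta\bigr).
$$
Its \emph{direction}, for a chosen parameter $t$, is the point $\xi\in k^2\smallsetminus\{0\}$ whose coordinates are the coefficients of $t^{\kappa\alpha}$ in $u$ and of $t^{\kappa\beta}$ in $v$. (A coefficient with non-integral exponent is zero.) Substitution shows that for non-zero $f\in A$,
$$
\nu_\gamma(f)\geq\kappa\wt(f),\quad\text{with equality if and only if }\ini(f)(\xi)\neq 0.
$$
\end{emp}

We also need a well-known form of Hensel's Lemma.

\begin{lemma}\label{hensel}
Let $z\in A$ with $\ini(z)=PQ$, where $P$ and $Q$ are coprime non-constant forms. Then $z=z'z''$ with $\ini(z')=P$ and $\ini(z'')=Q$.
\end{lemma}

\begin{proof}
Let $d,d'$ be the degrees of $P,Q$. The Hilbert series of the complete intersection $k[u,v]/(P,Q)$ is $(1-T^d)(1-T^{d'})/((1-T^\alpha)(1-T^\beta))$, a polynomial of degree less than $d+d'$. So every form of degree $w>d+d'$ can be written $PQ'+P'Q$, with forms $P',Q'$ of degrees $w-d'$ and $w-d$. Start with $(z',z'')=(P,Q)$. Writing $\ini(z-z'z'')$ in this way and passing to $(z'+P',z''+Q')$ increases $\wt(z-z'z'')$, and the process converges.
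\end{proof}

\begin{theorem}\label{formula}
Let $F=F_0F_1\cdots F_s$ be a product of pairwise non-proportional irreducible forms. Put $d_i:=\deg F_i$ and $\delta:=\deg F$. Let $\sigma$ be a $k$-automorphism of $A$ of order $p$, and assume the following.
\begin{enumerate}[\rm (i)]
\item We have $\delta>\alpha+\beta$ and $p\nmid\alpha\delta d_0$, and $u$ does not divide $F_1\cdots F_s$.
\item We have $\sigma(u)=u+\mu a$ and $\sigma(v)=v+\mu b$, where $a,b,\mu\in A$ satisfy $\ini(a)=F_v$, $\ini(b)=-F_u$, and $\ini(\mu)=u^\ell$ for some $\ell\geq 0$.
\item There is an element $z\in A^G$ with $\ini(z)=F$.
\end{enumerate}
Then $\Phi_N\cong(\ZZ/p\ZZ)^s$. The action is ramified precisely at the origin if $\ell=0$, and in codimension $1$ if $\ell>0$.
\end{theorem}

\begin{proof}
By Euler's relation $\alpha uF_u+\beta vF_v=\delta F$, a common zero of $F_u$ and $F_v$ is a singular point of the curve $F=0$, hence is the origin. So $a$ and $b$ are coprime. The fixed scheme has ideal $(\mu a,\mu b)$, and thus the fixed branches are the components of $\dv(\mu)$. This gives the last assertion.

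The derivation $D:=F_v\,\partial/\partial u-F_u\,\partial/\partial v$ raises degrees by $e:=\delta-\alpha-\beta>0$. Since $\wt(a)=\alpha+e$ and $\wt(b)=\beta+e$, expanding $f(u+\mu a,v+\mu b)$ gives
\begin{equation}\label{taylor}
\sigma(f)-f=\mu\cdot\bigl(D(\ini f)+\text{terms of degree}>\wt(f)+e\bigr)
\end{equation}
for all non-zero $f\in A$. In particular, $\sigma$ preserves initial forms.

By Lemma \ref{hensel} we can write $z=z_0z_1\cdots z_s$ with $\ini(z_i)=F_i$. Each $z_i$ is irreducible, because $F_i$ is. The automorphism $\sigma$ permutes the branches $\gamma_i:=\dv(z_i)$ and preserves initial forms, so it maps each $\gamma_i$ to itself. For $j\geq 1$ the form $F_j$ does not divide $\ini(\mu)$, so $\gamma_j$ is stable, and its image $C_j$ satisfies $\pi^*C_j=\gamma_j$ by \ref{updown}. We show that $[C_1],\dots,[C_s]$ is a basis of the $\ZZ/p\ZZ$-vector space $\Phi_N$.

\smallskip
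{\it The classes $[C_j]$ generate $\Phi_N$.}
Let $S$ be the multiplicative set of non-zero $f\in A$ with $\sigma(f)=(1+\mu q)f$ for some $q\in A$. For such $f$, the bracket in \eqref{taylor} equals $qf$. Therefore
\begin{equation}\label{cofactor}
\ini(f)\text{ divides }D(\ini f),\qquad\text{and}\qquad \wt(q)>e\ \text{ if }\ D(\ini f)=0.
\end{equation}
Let $C$ be a branch on $\Spec B$ that is not the image of a fixed branch, and write $\pi^*C=\dv(h)$ with $h\in A$. The coprime elements $h$ and $\mu$ both divide $\sigma(h)-h$, so $h\in S$. For the same reason $z_1,\dots,z_s\in S$, and clearly $z\in S$.

Let $P$ be an irreducible factor of $\ini(h)$ whose multiplicity is prime to $p$. By \eqref{cofactor} and the Leibniz rule, $P$ divides $D(P)$. Together with Euler's relation for $P$, this says that
$$
\begin{pmatrix}F_v&-F_u\\ \alpha u&\beta v\end{pmatrix}
\begin{pmatrix}P_u\\ P_v\end{pmatrix}\equiv 0 \mod P.
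$$
The vector is non-zero modulo $P$, and the matrix has determinant $\delta F$. So $P$ divides $F$. Consequently there are integers $m_0,\dots,m_s\geq 0$ such that the initial form of
$$
h':=h\,z^{m_0}z_1^{m_1}\cdots z_s^{m_s}\in S
$$
is a $p$-th power. By \eqref{cofactor}, we have $\sigma(h')-h'=\mu qh'$ with $\wt(q)>e$.

Now let $\gamma$ be a stable branch on which $h'$ is non-zero, with slope $\kappa$ and direction $\xi$. One of $F_v(\xi)$ and $F_u(\xi)$ is non-zero. Suppose that $F_v(\xi)\neq 0$; in the other case, use $v,b,\beta$ in place of $u,a,\alpha$. By \ref{slope},
$$
\nu_\gamma(a)=\kappa(\alpha+e),\qquad \nu_\gamma(u)\geq\kappa\alpha,\qquad \nu_\gamma(q)>\kappa e.
$$
Since $\sigma(u)-u=\mu a$ is non-zero on $\gamma$, so is $u$, and
$$
\nu_\gamma(\sigma(h')-h')-\nu_\gamma(h')\;>\;\nu_\gamma(\mu)+\kappa e\;\geq\;\nu_\gamma(\sigma(u)-u)-\nu_\gamma(u).
$$
By Lemma \ref{break}, $p$ divides $\nu_\gamma(h')$. As $z\in B$, Proposition \ref{criterion} gives $[C]+\sum_{j\geq 1}m_j[C_j]=0$. The classes $[C]$ generate $\Phi_N$ by \ref{classes}, so the $[C_j]$ do too.

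\smallskip
{\it The classes $[C_j]$ are independent.}
Fix $j\geq 1$, and let $\kappa_j$ and $\xi$ be the slope and direction of $\gamma_j$. Since $z_j$ vanishes on $\gamma_j$, we have $F_j(\xi)=0$. Thus neither $u$ nor any $F_i$ with $i\neq j$ vanishes at $\xi$, and \ref{slope} gives $\nu_{\gamma_j}(u)=\kappa_j\alpha$ and $\nu_{\gamma_j}(z_i)=\kappa_jd_i$. On the other hand, $\nu_{\gamma_j}(u)=\dim_kA/(u,z_j)$ is the order of the series $z_j(0,v)$, which is $d_j/\beta$. As $d_j\in\{\alpha\beta,\beta\}$, we find $\kappa_j\in\{1,1/\alpha\}$. So $\kappa_j$ is invertible modulo $p$.

Suppose that $\sum_{i\geq 1}n_i[C_i]=0$. Put $n_0:=0$ and $M:=\sum_i n_id_i$. The function $\prod_{i\neq j}z_i^{n_i-n_j}$, where $i$ runs from $0$ to $s$, defines the pull-back of $\sum_{i\geq 1}n_iC_i-n_j\dv_B(z)$. By Proposition \ref{criterion}, its order $\kappa_j(M-n_j\delta)$ on $\gamma_j$ is divisible by $p$. Hence
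$$
n_j\delta\equiv M \mod p\qquad\text{for } j=1,\dots,s.
$$
Multiplying by $d_j$ and summing gives $\delta M\equiv(\delta-d_0)M$. Since $p\nmid d_0$, we get $M\equiv 0$. Since $p\nmid\delta$, all $n_j$ are divisible by $p$.
\end{proof}

\section{Moderately ramified actions}\label{actions}

It remains to find actions satisfying the hypotheses of Theorem \ref{formula}. We start from the construction of \cite{LS20} and \cite[0.2]{LS}.

\begin{emp}\label{construction}
Let $a,b\in k[[x,y]]$ be non-constant monomials, and let $\mu\in\{1,x\}$. Consider
$$
A:=k[[x,y]][u,v]/\bigl(u^p-(\mu a)^{p-1}u-x,\ v^p-(\mu b)^{p-1}v-y\bigr).
$$
This ring is finite and free over $k[[x,y]]$, with closed fiber $k[u,v]/(u^p,v^p)$. So it is complete and local of dimension two. Its maximal ideal $\maxid_A$ is generated by $u$ and $v$, whence $A=k[[u,v]]$. The substitution
$$
\sigma(u):=u+\mu a,\qquad \sigma(v):=v+\mu b
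$$
preserves both relations, and defines an automorphism of order $p$ over $k[[x,y]]$. We have $x=\Nm(u)$ and $y=\Nm(v)$, so $x,y\in\maxid_A^p$. The element $z:=av-bu$ is invariant.
\end{emp}

For $\mu=1$, case (ii) below is the local form of a diagonal action on a product of curves, as studied in \cite{L18} and \cite{Mit}.

\begin{proposition}\label{families}
Let $m,n\geq 1$, and consider the action in {\rm\ref{construction}}.
\begin{enumerate}[\rm (i)]
\item If $a=y^n$ and $b=x^m$, then $\Phi_N\cong(\ZZ/p\ZZ)^{g-1}$, where $g:=\gcd(pm+1,pn+1)$.
\item If $a=x^m$ and $b=y^n$, then $\Phi_N\cong(\ZZ/p\ZZ)^{g+1}$, where $g:=\gcd(pm-1,pn-1)$.
\end{enumerate}
In both cases the action is ramified precisely at the origin if $\mu=1$, and in codimension $1$ if $\mu=x$.
\end{proposition}

\begin{proof}
Define coprime weights $\alpha,\beta$ and a form $F$ of degree $\delta$ as follows:
$$
\begin{array}{c|cccc}
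 & g\alpha & g\beta & F & \delta\\ \hline
\text{(i)} & pn+1 & pm+1 & v^{g\alpha}-u^{g\beta} & g\alpha\beta\\
\text{(ii)} & pn-1 & pm-1 & uv(u^{g\beta}-v^{g\alpha}) & g\alpha\beta+\alpha+\beta
\end{array}
$$
The integers $g,\alpha,\beta$ are prime to $p$. So is $\delta$, since $\delta\equiv\alpha \bmod p$ in case (ii). We have $\delta>\alpha+\beta$, since $\delta\geq 3\max(\alpha,\beta)$ in case (i). The form $F$ is a product of $g$ distinct irreducible factors in case (i), and of $g+2$ in case (ii). Take for $F_0$ any factor in case (i), and $u$ in case (ii). Then \ref{formula}\,(i) holds.

In both cases $a(u^p,v^p)=F_v$ and $b(u^p,v^p)=-F_u$, and these monomials have degrees greater than $\alpha$ and $\beta$, respectively. Regard $\mu,a,b$ as polynomials in $x,y$, and consider the self-map
$$
(x,y)\longmapsto\bigl(u^p-(\mu a)^{p-1}u,\ v^p-(\mu b)^{p-1}v\bigr)
$$
of $\maxid_A\times\maxid_A$. It is an $\maxid_A$-adic contraction. By the degree estimates, it preserves the closed set of pairs with initial forms $(u^p,v^p)$. Its unique fixed point is the pair $(x,y)$ of \ref{construction}, so $\ini(x)=u^p$ and $\ini(y)=v^p$.

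It follows that $\ini(a)=F_v$, $\ini(b)=-F_u$, $\ini(\mu)\in\{1,u^p\}$, and $\ini(z)=vF_v+uF_u=F$. Now apply Theorem \ref{formula}.
\end{proof}

Blowing up the origin of $\Spec A$ raises the exponent in case (i) by one. The resulting actions are instances of the construction in \cite[Section 8]{LS}, which goes back to Artin's treatment of $E_7$ in \cite{Art77}.

\begin{proposition}\label{blowup}
Let $m>n\geq 1$ and $g:=\gcd(pm+1,pn+1)$. Take $a=y^n$, $b=x^m$ and $\mu=1$ in {\rm\ref{construction}}, and embed $A$ in $A':=k[[u,w]]$ by $v=uw$. The action extends to $A'$, where it is ramified in codimension $1$, and the discriminant group of $(A')^G$ is $(\ZZ/p\ZZ)^g$.
\end{proposition}

\begin{proof}
Since $x,y\in u^2A'$, we have $\sigma(u)\in u+u^2A'$ and $\sigma(v)/\sigma(u)\in w+uA'$. So $\sigma$ extends to an automorphism of $A'$ with $\sigma(w)=\sigma(v)/\sigma(u)$. It has order $p$, because $\sigma^p$ fixes $u$ and $uw$. Put $y':=\Nm(w)=y/x$. Then $\sigma(u)=u+\mu'a'$ and $\sigma(w)=w+\mu'b'$, where
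$$
\mu':=x^n/\sigma(u),\qquad a':=(y')^n\sigma(u),\qquad b':=x^{m-n}-(y')^nw
$$
lie in $A'$. The element $z':=z/x^n=-ub'$ is invariant.

Give $u$ and $w$ the coprime weights $\alpha:=(pn+1)/g$ and $\beta:=p(m-n)/g$. We have $\ini(\sigma^i(u))=u$ for all $i$, hence $\ini(x)=u^p$ and $\ini(\mu')=u^{pn-1}$, with $pn-1>0$. Next,
$$
\sigma(w)=\bigl(1-\mu'(y')^n\bigr)w+\mu'x^{m-n}\qquad\text{and}\qquad\wt(x^{m-n})=g\alpha\beta>\beta,
$$
so $\ini(\sigma(w))=w$. Thus $\sigma$ preserves initial forms, and $\ini(y')=w^p$. We conclude that
$$
F:=\ini(z')=u(w^{g\alpha}-u^{g\beta}),\qquad \ini(a')=F_w,\qquad \ini(b')=-F_u.
$$
The form $F$ is a product of $g+1$ distinct irreducible factors. Its degree $\alpha+g\alpha\beta$ exceeds $\alpha+\beta$ and is congruent to $\alpha\not\equiv 0$ modulo $p$. Theorem \ref{formula} applies with $F_0=u$.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be a prime and $s\geq 0$.
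\begin{enumerate}[\rm (a)]
\item If $p$ is odd or $s$ is even, there is an action of $G=\ZZ/p\ZZ$ on $A=k[[u,v]]$, ramified precisely at the origin, such that $A^G$ is singular and $\Phi_N\cong(\ZZ/p\ZZ)^s$.
\item For all $p$ and $s$, there is an action of $G$ on $A$, ramified in codimension $1$, such that $A^G$ is singular and $\Phi_N\cong(\ZZ/p\ZZ)^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $g\geq 1$ prime to $p$ occurs in each of the three families above. Indeed, given $\epsilon=\pm1$, choose $c\geq 2$ with $gc\equiv\epsilon \bmod p$. Put $n:=(gc-\epsilon)/p$ and $m:=n+g$. Then $m>n\geq 1$ and $\gcd(pm+\epsilon,pn+\epsilon)=g\gcd(c+p,c)=g$.

(a) If $p\nmid s+1$, use Proposition \ref{families}\,(i) with $\mu=1$ and $g=s+1$. Otherwise $p$ is odd, so that $s\geq 2$ and $p\nmid s-1$. In this case use Proposition \ref{families}\,(ii) with $\mu=1$ and $g=s-1$.

(b) If $p\nmid s$, use Proposition \ref{blowup} with $g=s$. Otherwise use Proposition \ref{families}\,(i) with $\mu=x$ and $g=s+1$.

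Finally we check that $B=A^G$ is singular. For $s>0$ this follows from $\Phi_N\neq 0$. For $s=0$ the action comes from Proposition \ref{families}, so $a$ and $b$ are coprime elements of $\maxid_A^p$. Let $f\in\maxid_B$. Expanding $f(u+\mu a,v+\mu b)=f(u,v)$ and dividing by $\mu$ gives $af_1+bf_2=0$, with $f_1\equiv f_u$ and $f_2\equiv f_v$ modulo $(a,b)$. Then $b$ divides $f_1$ and $a$ divides $f_2$. So $f_u,f_v\in\maxid_A^p$, which forces $f\in\maxid_A^p$. Hence
$$
\dim_k A/\maxid_BA\geq p(p+1)/2>p.
$$
If $B$ were regular, the Cohen--Macaulay ring $A$ would be free of rank $p$ over $B$, contradicting this inequality.
\end{proof}

\end{document}
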